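# A short proof of nonexistence of subsonic flow around certain bodies with two protruding corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elling proved that two classes of bodies with two protruding corners, including all non-horizontal flat plates, admit no nontrivial uniformly subsonic irrotational flow. We give a short proof for the same bodies and all subsonic Mach numbers. It needs neither the asymptotic expansion at infinity nor the uniqueness theorem on which the original proof rests. Instead the flow is compared with its own translates.

## 1 Summary

Let a steady planar stream of inviscid irrotational fluid, horizontal at infinity, pass a bounded solid. A corner of the solid is *protruding* if the fluid fills an angle of more than $180^\circ$ there. Such corners tend to make the velocity unbounded, which is impossible in subsonic flow.

With one protruding corner, the circulation can be adjusted to remove the singularity. This is Kutta–Joukowsky theory, carried over to subsonic gas flow by Shiffman [10], Bers [1], and Finn and Gilbarg [4]. With three or more, and a piecewise analytic boundary, the fluid must be at rest [3].

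Two corners are the borderline case, since a horizontal plate does not disturb a uniform stream. Elling [2, Theorems 1–3] ruled out nontrivial flows for bodies that are symmetric about the flow axis and have corners off that axis, and for bodies whose highest and lowest points are protruding corners. The second class contains all non-horizontal plates. We prove these results as Theorems 1–3 below, for uniformly subsonic flow and for incompressible flow with bounded velocity. The separate, conditional low-Mach theorem of [2] is not treated here.

In [2] infinity is controlled by the velocity expansion of Finn and Gilbarg [4], which requires Hölder and Schauder estimates at infinity. From it an expansion
$$\psi=ay+c_1\log(x^2+\beta^2y^2)+c_0+o(1)$$
of the stream function is calculated; the later paper [3] relies on it too. The extremal case is then settled by distinguishing the signs of $c_1$. The symmetric case needs in addition a uniqueness theorem and a study of the components of $\{\psi<0\}$.

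We observe that much less is enough: *$\psi-ay$ is bounded above or bounded below*. This follows in a few lines from comparing $\psi$ with a suitable translate (Proposition 2). After that, the same comparison principle shows that an affine function touches $\psi$ from one side at a protruding corner, which forces the flow to be trivial. Circulation, decay rates and boundary regularity play no role. The only theorem we quote in the proofs is Hopf's strong maximum principle.

Several ideas are borrowed. The comparisons with the uniform stream and the mirror image, and the use of a subsolution at the corner, are from [2]. Our subsolution is a logarithmic variant of the one used there; for earlier barriers in sectors see Miller [8] and Oddson [9]. Proposition 1 is the classical logarithmic cutoff argument. Comparison with translates is the device behind the Haar–Radó theorem on Lipschitz bounds (see [7]). One-sided affine bounds also appear in the work of Hong and Yuan [6] on maximal hypersurfaces over exterior domains. What we add is the proof of Proposition 2 and the observation that it suffices.

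## 2 Background

### 2.1 Streamfunction formulation

Let $\mathbf v$ be velocity and $\varrho$ density, with pressure $\varrho^\gamma$, $\gamma>1$, and sound speed $c=(\gamma\varrho^{\gamma-1})^{1/2}$. Conservation of mass is expressed by writing $\varrho\mathbf v=(\psi_y,-\psi_x)$. With $\mu=\frac12|\nabla\psi|^2$, Bernoulli's law reads
$$\mu\varrho^{-2}+\tfrac{\gamma}{\gamma-1}\varrho^{\gamma-1}=\text{const}.$$
The left side increases with $\mu$, and its $\varrho$ derivative is $(c^2-|\mathbf v|^2)/\varrho$. In subsonic flow we can therefore solve for $1/\varrho=\tau(\mu)$. The function $\tau$ is smooth, positive and increasing for $0\le\mu<\mu_1$, where $\mu_1$ is the sonic value. Irrotationality becomes
$$\nabla\cdot\mathbf g(\nabla\psi)=0,\qquad \mathbf g(\mathbf p)=\tau\big(\tfrac12|\mathbf p|^2\big)\,\mathbf p. \tag{1}$$
The flow is *uniformly subsonic* if
$$K:=\sup|\nabla\psi|<\sqrt{2\mu_1}. \tag{2}$$
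Incompressible flow is the case $\tau=1$, $\mu_1=\infty$, where (2) says that the velocity is bounded. We treat both cases together.

### 2.2 Ellipticity

The matrix $\mathbf g'(\mathbf p)=\tau I+\tau'\mathbf p\mathbf p^T$ is symmetric and positive definite. By compactness there are constants $0<\lambda\le\Lambda$ with
$$\lambda I\le \mathbf g'(\mathbf p)\le\Lambda I\qquad\text{for }|\mathbf p|\le K. \tag{3}$$
By a *solution* in an open set we mean a $C^2$ function that satisfies (1) there and has gradient bounded by $K$. Affine functions of slope at most $K$ are solutions. Translations, reflections, a change of sign and addition of constants take solutions to solutions.

We use the strong maximum principle [5, Theorem 3.5] in the following form. Let $w\ge0$ be $C^2$ in a connected open set, with $A:\nabla^2w=\sum A_{ij}\partial_i\partial_jw=0$, where $A(\mathbf x)$ is symmetric and $\lambda I\le A\le\Lambda I$. Then either $w>0$ everywhere or $w=0$ everywhere.

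## 3 Assumptions, comparison and a bound at infinity

The body $B\subset\mathbb R^2$ is compact and nonempty, and the fluid domain $\Omega=\mathbb R^2\setminus B$ is connected (enclosed cavities count as part of the body). A point of $\partial B$ is a *protruding corner* if it is the vertex of an open circular sector of angle greater than $\pi$ contained in $\Omega$. Nothing else is required of $\partial B$.

A *flow* around $B$ is a function $\psi\in C^2(\Omega)\cap C^0(\overline\Omega)$ that satisfies (1), (2), the slip condition $\psi=0$ on $\partial B$, and
$$\nabla\psi\to(0,a)\quad\text{as }|\mathbf x|\to\infty,\qquad a=\varrho_\infty v^x_\infty\ge0. \tag{4}$$
It is *trivial* if $\psi=0$. Condition (4) says that the free stream is horizontal, which gives the hypotheses of the theorems their meaning. Every flow considered in [2, Section 3] is a flow in this sense. We allow $a=0$ and assume no rate of convergence.

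Extend $\psi$ by zero to $B$ and set
$$u=\psi-ay.$$
Integrating (2) along segments and (4) along rays shows that $u$ is Lipschitz on $\mathbb R^2$ and that $u=o(|\mathbf x|)$ at infinity.

**Proposition 1.** *Let $\psi_0,\psi_1$ be solutions in an open set $U\ne\mathbb R^2$, continuous on $\overline U$. If $d=\psi_1-\psi_0$ is bounded below in $U$ and $d\ge0$ on $\partial U$, then $d\ge0$ in $U$.*

*Proof.* Subtracting the two equations gives
$$\nabla\cdot(\overline A\nabla d)=0,\qquad \overline A=\int_0^1\mathbf g'(\nabla\psi_0+t\nabla d)\,dt,$$
where $\overline A$ is symmetric and obeys the bounds (3). For $\delta>0$ let $f=\min(d+\delta,0)$ in $U$ and $f=0$ elsewhere. Then $f$ is bounded and Lipschitz, with support in $U$.

Test the equation with $\eta^2f$, where $\eta$ is Lipschitz with compact support. Since $\nabla d=\nabla f$ wherever $f\ne0$, the result is
$$\int_U\nabla(\eta f)\cdot\overline A\,\nabla(\eta f)\,d\mathbf x=\int_U f^2\,\nabla\eta\cdot\overline A\,\nabla\eta\,d\mathbf x.$$
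For $R>1$ take $\eta=2-\log|\mathbf x|/\log R$ on the annulus $R\le|\mathbf x|\le R^2$, with $\eta=1$ inside and $\eta=0$ outside. Then
$$\lambda\int_{|\mathbf x|<R}|\nabla f|^2\,d\mathbf x\le\frac{2\pi\Lambda\sup f^2}{\log R}.$$
Letting $R\to\infty$ shows that $f$ is constant. It vanishes outside $U$, so $f=0$. Thus $d\ge-\delta$ for every $\delta>0$. ∎

The next proposition replaces the expansion at infinity.

**Proposition 2.** *For every flow, $u$ is bounded above or bounded below.*

*Proof.* Choose $C$ with $|u(\mathbf x)|+|\mathbf x|\le C$ on $B$, and let $0<\epsilon<1$. Since $u=o(|\mathbf x|)$, the two maxima
$$m_\pm=\max_{\mathbf x\in\mathbb R^2}\big(\pm u(\mathbf x)-\epsilon|\mathbf x|\big)$$
are attained, at points $\mathbf x_\pm$. Set
$$\mathbf h=\mathbf x_+-\mathbf x_-,\qquad d(\mathbf x)=u(\mathbf x+\mathbf h)-u(\mathbf x).$$
By the definition of $m_\pm$,
$$
\begin{aligned}
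d(\mathbf x)&\le m_++\epsilon|\mathbf x+\mathbf h|-u(\mathbf x)\le m_++\epsilon|\mathbf h|+C&&\text{if }\mathbf x\in B,\\
d(\mathbf x)&\le u(\mathbf x+\mathbf h)+m_-+\epsilon|\mathbf x|\le m_-+\epsilon|\mathbf h|+C&&\text{if }\mathbf x+\mathbf h\in B.
\end{aligned}
$$
On the remaining open set $\Omega\cap(\Omega-\mathbf h)$, the function $d$ is, up to a constant, the difference of the solutions $\psi(\cdot+\mathbf h)$ and $\psi$. It is bounded because $u$ is Lipschitz. Proposition 1 therefore gives
$$d\le\max(m_+,m_-)+\epsilon|\mathbf h|+C\qquad\text{on all of }\mathbb R^2.$$
On the other hand,
$$d(\mathbf x_-)=m_++m_-+\epsilon\big(|\mathbf x_+|+|\mathbf x_-|\big)\ge m_++m_-+\epsilon|\mathbf h|.$$
Hence $\min(m_+,m_-)\le C$. As $\epsilon\searrow0$, the numbers $m_\pm$ increase to $\sup(\pm u)$, so one of these two suprema is at most $C$. ∎

The *mirror image*
$$\tilde\psi(x,y)=-\psi(x,-y)=ay-u(x,-y) \tag{5}$$
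is a flow around the reflected body, with the same $a$. Passing to it exchanges the two alternatives in Proposition 2. The hypotheses of our theorems are invariant under this reflection, so in proving them we may assume that
$$u\text{ is bounded below.} \tag{6}$$

## 4 Subsolution at a corner

**Proposition 3.** *Let $\psi$ be a flow, and let $U\subset\Omega$ be a connected open set containing an open sector of angle greater than $\pi$. Let $\ell$ be an affine function that equals $\psi$ at the vertex. If $\psi\ge\ell$ in $U$, then $\psi=\ell$ in $U$.*

*Proof.* By (1), $w=\psi-\ell$ satisfies $A:\nabla^2w=0$ with $A=\mathbf g'(\nabla\psi)$. If the claim fails, then $w>0$ in $U$ by the strong maximum principle.

For this proof choose coordinates with origin at the vertex and with the positive $x$ axis bisecting the sector. Let $r=|\mathbf x|$. For small $\kappa,\overline r\in(0,1)$, the closure of the smaller sector
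$$S=\{x+\kappa r>0,\ r<\overline r\}$$
lies in $U\cup\{0\}$. Define
$$\underline w=(x+\kappa r)\log\frac1r,\qquad \underline w(0)=0.$$
The product rule gives $\nabla^2\underline w=\kappa\log(1/r)\,\nabla^2r+O(1/r)$, and $\nabla^2r$ has eigenvalues $0$ and $1/r$. After decreasing $\overline r$ we therefore have
$$A:\nabla^2\underline w\ge\frac{\lambda\kappa\log(1/r)-O(1)}{r}>0\qquad\text{in }S.$$

On the straight sides of $S$ we have $\underline w=0\le w$, and on the closed arc $w$ has a positive minimum. So $w-\delta\underline w\ge0$ on $\partial S$ for some $\delta>0$. This function has no interior minimum, because $A:\nabla^2(w-\delta\underline w)<0$. It is therefore nonnegative in $S$, and in particular
$$w(x,0)\ge\delta x\log\frac1x\qquad\text{for }0<x<\overline r.$$
This is impossible, since $w$ is Lipschitz and $w(0)=0$. ∎

## 5 Nonexistence for symmetric bodies

**Theorem 1.** *Let $B$ be symmetric about the horizontal axis, with two protruding corners off that axis. Then every uniformly subsonic flow around $B$ is trivial, and so is every incompressible flow with bounded velocity.*

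*Proof.* Assume (6). The mirror image (5) is a flow around the same body. The difference
$$\psi-\tilde\psi=u(x,y)+u(x,-y)$$
is bounded below and vanishes on $B$, so $\psi\ge\tilde\psi$ by Proposition 1. On the axis this says $\psi\ge0$.

Thus $\psi\ge0$ on the boundary of $\Omega_+=\Omega\cap\{y>0\}$. In $\Omega_+$ the function $\psi=u+ay$ is bounded below. Comparing it with the zero solution by Proposition 1 gives $\psi\ge0$ in $\Omega_+$.

The set $\Omega_+$ is connected: for small $\epsilon>0$, the map $y\mapsto\max(|y|,\epsilon)$ folds a given path in $\Omega$ between two points of $\Omega_+$ into a path in $\Omega_+$ with the same ends. By symmetry some protruding corner lies above the axis. Proposition 3 with $\ell=0$ now gives $\psi=0$ in $\Omega_+$.

Below the axis it follows that $\psi\ge\tilde\psi=0$. So $\psi\ge0$ in all of $\Omega$, and $\psi=0$ by the strong maximum principle. ∎

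## 6 Nonexistence for highest and lowest corners

**Theorem 2.** *Let $B$ not be contained in a horizontal line, and let both $y_{\max}=\max_By$ and $y_{\min}=\min_By$ be attained at protruding corners. Then every uniformly subsonic flow around $B$ is trivial, and so is every incompressible flow with bounded velocity.*

*Proof.* Assume (6). The function $\ell=a(y-y_{\max})$ is a solution, since $0\le a\le K$. The difference $\psi-\ell=u+ay_{\max}$ is bounded below, and on $B$ it equals $a(y_{\max}-y)\ge0$. By Proposition 1, $\psi\ge\ell$ in $\Omega$.

Equality holds at the highest corner, so $\psi=\ell$ in $\Omega$ by Proposition 3. At the lowest corner this yields $0=a(y_{\min}-y_{\max})$. Hence $a=0$ and $\psi=0$. ∎

The two ends of a line segment are protruding corners, and $y$ takes its extreme values there. So Theorem 2 contains the following.

**Theorem 3.** *Around a non-horizontal flat plate, every uniformly subsonic flow is trivial, and so is every incompressible flow with bounded velocity.*

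**Example.** For a plate on the horizontal axis, $\psi=ay$ is a nontrivial flow whenever $0<a<\sqrt{2\mu_1}$. So Theorem 1 needs the corners to lie off the axis, and Theorem 2 needs $y_{\min}<y_{\max}$.
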